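\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand\smod[1]{\ \left(\operatorname{mod} #1\right)}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
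\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title[Hermite functions and square lattices]{On Gabor frames of Hermite functions over square lattices and a conjecture of Gr\"ochenig}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"ochenig conjectured a description of the lattices over which a Hermite function $h_n$ generates a Gabor frame. It is now known to be correct for $n\leq 1$ and incorrect for every $n\geq 2$. In this paper we solve the problem for square lattices, for all orders and all densities. The answer depends only on $n$ modulo $4$. For $n\equiv 0,1\smod 4$ we also show that the conjectured description holds on a dense set of lattice shapes which is independent of $n$. The proof combines the Wronskian method of Faulhuber and Petersen with a theorem of Chudnovsky and $2$-adic estimates on the lemniscatic elliptic curve.
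\end{abstract}

\maketitle

\section{Introduction}
The \emph{Gabor system} of a function $g\in L^2(\R)$ over a lattice $\Lambda\subset\R^2$ is the family
\[\calG(g,\Lambda):=\left\{g_\lambda(t):=e^{2\pi i\lambda_2t}g(t-\lambda_1)\: :\: \lambda=(\lambda_1,\lambda_2)\in\Lambda\right\}.\]
It is a \emph{frame} if $\sum_\lambda|\langle f,g_\lambda\rangle|^2$ is bounded above and below by positive multiples of $\|f\|^2$, uniformly for $f\in L^2(\R)$. For a Schwartz function $g$, the density theorem and the Balian--Low theorem show that this requires the covolume $\vol(\Lambda)$ to be less than $1$ (see \cite{GrBook}). Deciding which of these lattices give frames is difficult even for the Hermite functions
\[h_n(t):=e^{\pi t^2}\frac{d^n}{dt^n}e^{-2\pi t^2}.\]
Lyubarskii \cite{Ly} and Seip and Wallst\'en \cite{SW} proved that all of them do when $n=0$. For general $n$, Gr\"ochenig and Lyubarskii \cite{GL} showed that $\vol(\Lambda)<\frac1{n+1}$ is sufficient. In the other direction, Lyubarskii and Nes \cite{LN} found that for odd $n$ no lattice $a\Z\times b\Z$ with $ab=\frac p{p+1}$, $p$ a positive integer, gives a frame. Gr\"ochenig \cite{GrMystery} conjectured that there are no further obstructions for rectangular lattices. Lemvig \cite{Lem1} disproved this for $n\equiv2,3\smod4$, and Horst, Lemvig, and Videb{\ae}k \cite{HLV} did so for all $n\geq2$.

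More recently, Faulhuber and Petersen \cite{FP} proved the conjecture for $n=1$; see also the work of Liehr, Shafkulovska, and Taylor \cite{LST}. Extending the Wronskian argument of \cite{FP}, Lemvig \cite{Lem2} showed that if $ab<1$ and $\calG(h_n,a\Z\times b\Z)$ is not a frame, then $ab$ is a reduced fraction $\frac pq$ with
\begin{gather}\label{known}
q-p\leq n.
\end{gather}
By analytic estimates, Faulhuber, Shafkulovska, and Zlotnikov obtained frames for the square lattice of covolume $\frac1{n+1}$ when $n\geq4$ \cite{FSZ1}, and for $ab\leq n^{-\frac23-\eta}$ when $n$ is large in terms of $\eta>0$ \cite{FSZ2}.

For each $n\geq2$, these results leave infinitely many square lattices undecided. Here we decide all of them.

\begin{theorem}\label{main}
Let $n\geq0$ and $a>0$. Then $\calG(h_n,a\Z\times a\Z)$ is a frame if and only if $a<1$ and none of the following holds with a positive integer $p$.
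\begin{enumerate}
\item $n\not\equiv0\smod4$ and $a^2=\frac p{p+1}$.
\item $n\equiv2,3\smod4$ and $a^2=\frac p{p+2}$, where $p\equiv1\smod4$.
\item $n\equiv3\smod4$ and $a^2=\frac p{p+3}$, where $p\equiv0,1\smod4$ and $3\nmid p$.
\end{enumerate}
\end{theorem}

In particular, each of $h_4,h_8,h_{12},\dots$ generates a frame over every square lattice of covolume less than $1$, just as the Gaussian does. The main step is to replace $n$ in \eqref{known} by its residue modulo $4$, and this works for many other lattices. We identify $\R^2$ with $\C$ and call a lattice \emph{square} if it is a complex multiple of $\Z[i]$.

\begin{theorem}\label{dense}
Let $n=4m+r$ with $0\leq r\leq3$, and let $\Lambda$ be a lattice with $\vol(\Lambda)<1$ which has a square sublattice of odd index. If $\calG(h_n,\Lambda)$ is not a frame, then $\vol(\Lambda)$ is a reduced fraction $\frac pq$ with $q-p\leq r$.
\end{theorem}

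\begin{remark*}
Theorem \ref{dense} applies to $a\Z\times b\Z$ whenever $a/b$ is a quotient of odd integers. Together with \cite{LN}, it shows that for $n\equiv0,1\smod4$ Gr\"ochenig's conjecture is true on this dense set of rays. Some hypothesis on the shape is necessary by \cite{HLV}. Among the exceptions in Theorem \ref{main}, case (1) for odd $n$ is due to \cite{LN}, and some instances with $p\leq2$ go back to \cite{Lem1,HLV}. Our proof does not give explicit frame bounds.
\end{remark*}

Section \ref{Prelim} contains the tools we need: a reformulation in terms of meromorphic functions, Chudnovsky's theorem, and some $2$-adic estimates. Both theorems are proved in Section \ref{Proofs}. There we first use Galois conjugation to show that any obstruction comes from theta functions with torsion characteristics. We then show that the Wronskian of these functions has additional zeros which are $2$-adically close to the lattice points, and we count them.

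\section{Preliminaries}\label{Prelim}

\subsection{Wronskians in Fock space}
Throughout, $n=4m+r$ with $0\leq r\leq3$, and $\nu\in\{0,1\}$ is the residue of $n$ modulo $2$. We write $\partial:=\frac d{dz}$ and $RF(z):=F(iz)$. For $c\in\R$ and $\lambda\in\C$, the \emph{translation of weight $c$} is
\[T_\lambda F(z):=e^{-c\overline\lambda z-\frac c2|\lambda|^2}F(z+\lambda).\]
It acts on $|F(z)|e^{-\frac c2|z|^2}$ as an ordinary translation, and we have
\begin{gather}\label{comm}
T_\lambda T_{\lambda'}=e^{ic\Im(\overline\lambda\lambda')}T_{\lambda+\lambda'},\qquad T_\lambda R=RT_{i\lambda}.
\end{gather}
Weights add when functions are multiplied. Likewise, translating $k$ functions in weight $c$ translates their Wronskian in weight $kc$. The Wronskian $\Wr W$ of a finite-dimensional space $W$ is that of any basis; it is defined up to a non-zero constant.

Let $\calO$ be the ring of holomorphic germs at $0$, and put
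\[\calS_j^{+}:=\left\{F\in\calO\: :\: F^{(j)}(0)=0\right\},\qquad \calS_j^-:=\C z^{-j-1}+\calO.\]
The non-zero elements of a $k$-dimensional space $W$ of meromorphic germs have exactly $k$ different orders $j_1,\dots,j_k$, and
\begin{gather}\label{orders}
\ord_0\Wr W=j_1+\dots+j_k-\binom k2.
\end{gather}
Hence, for either sign $\eps=\pm1$,
\begin{gather}\label{local}
W\subset\calS_j^\eps\quad\Longrightarrow\quad\ord_0\Wr W\geq\eps k-j.
\end{gather}

Now let $\vol(\Lambda)<1$. We attach to each sign a lattice and a weight by
\[(\Gamma,c):=\begin{cases}\left(\overline\Lambda,\pi\right)&\text{if }\eps=+1,\\ \left(\vol(\Lambda)^{-1}\overline\Lambda,-\pi\right)&\text{if }\eps=-1,\end{cases}\]
and we set $\beta:=c\vol(\Gamma)/\pi=\eps\vol(\Lambda)^\eps$, so that $\eps-\beta>0$. Let $\calU^\eps$ be the space of meromorphic functions $F$ on $\C$ such that
\begin{itemize}
\item $F$ is holomorphic outside $\Gamma$, and $T_\lambda F\in\calS_n^\eps$ for all $\lambda\in\Gamma$;
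\item $|F(z)|e^{-\frac c2|z|^2}\leq e^{O(1+|z|)}$ on every set at positive distance from $\Gamma$.
\end{itemize}
Let $\calW^\eps\subset\calU^\eps$ be the subspace where $|F(z)|e^{-\frac c2|z|^2}$ is bounded on every such set. Both spaces are stable under $T_\lambda$ for $\lambda\in\Gamma$. A complex rescaling of $z$ changes $\Gamma$ and $c$, but it preserves $\beta$ and the form of these conditions.

\begin{lemma}\label{criterion}
The system $\calG(h_n,\Lambda)$ is a frame if and only if $\calW^+=0$. If it is not a frame, then also $\calW^-\neq0$.
\end{lemma}
\begin{proof}
By Theorem 3.1 of \cite{GrIneq}, the following are equivalent for a Schwartz function $g$.
\begin{enumerate}
\item $\calG(g,\Lambda)$ is not a frame.
\item Some $f\neq0$ in the modulation space $M^\infty$ satisfies $\langle f,g_\lambda\rangle=0$ for all $\lambda\in\Lambda$.
\item There is a non-trivial relation $\sum a_\lambda g_\lambda=0$ in $M^\infty$ with bounded coefficients, where $\lambda$ runs through $\vol(\Lambda)^{-1}\Lambda$.
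\end{enumerate}
The Bargmann transform $f\mapsto F$ (see \cite{GrBook}, Section 3.4) identifies $M^\infty$ with the entire functions for which $|F(z)|e^{-\frac\pi2|z|^2}$ is bounded. It turns $\langle f,(h_n)_\lambda\rangle$ into $(T_{\overline\lambda}F)^{(n)}(0)$ in weight $\pi$, up to a non-zero factor whose modulus is independent of $\lambda$. By the maximum principle, (2) is therefore equivalent to $\calW^+\neq0$.

Now take $\eps=-1$ and assume (3). Let $\ell_\lambda(G)$ be the $n$th Taylor coefficient at $0$ of $T_\lambda G$ in weight $\pi$. Testing (3) against shifted Gaussians gives a bounded sequence $(a_\lambda)_{\lambda\in\Gamma}\neq0$ with $\sum a_\lambda\ell_\lambda(e^{yv})=0$ for all $y\in\C$, where $\ell_\lambda$ acts in the variable $v$. The series
\[F(z):=\sum_{\lambda\in\Gamma}a_\lambda\ell_\lambda\left(\frac{e^{y(v-z)}}{z-v}\right)\]
converges locally uniformly for $z\notin\Gamma$ and $y\in\C$. Its derivative in $y$ vanishes, so it does not depend on $y$. Its $\lambda$th term is $a_\lambda$ times the coefficient of $v^n$ in
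\[\frac{\exp\left((y-\pi\overline\lambda)v+y(\lambda-z)-\frac\pi2|\lambda|^2\right)}{z-\lambda-v}.\]
Choosing $y=\pi\overline\lambda$ shows that $T_\lambda F\in a_\lambda z^{-n-1}+\calO$ in weight $-\pi$. If instead $y=\pi\overline z$ and $z$ stays away from $\Gamma$, then the $\lambda$th term is
\[O\left((1+|z-\lambda|)^ne^{-\frac\pi2|z-\lambda|^2}e^{-\frac\pi2|z|^2}\right).\]
Thus $0\neq F\in\calW^-$.
\end{proof}

For $\eps=+1$, the next lemma is the argument of \cite{FP} and \cite{Lem2}, written in Fock space.

\begin{lemma}\label{finite}
We have $(\eps-\beta)\dim\calU^\eps\leq n$. If a $k$-dimensional subspace of $\calU^\eps$ is stable under the translations by a sublattice $\Gamma'\subset\Gamma$, then $k[\Gamma:\Gamma']\beta\in\Z$.
\end{lemma}
\begin{proof}
Let $\vartheta$ be a theta function with simple zeros exactly on $\Gamma$, normalized so that $|\vartheta(z)|\exp(-\frac{\pi|z|^2}{2\vol(\Gamma)})$ is periodic. If $W\subset\calU^\eps$ has dimension $k$, then $\vartheta^{n-\eps k}\Wr W$ is a non-zero entire function by \eqref{local}. By Cauchy's estimates, its modulus away from $\Gamma$ is at most
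\[\exp\left(\big(n-k(\eps-\beta)\big)\frac{\pi|z|^2}{2\vol(\Gamma)}+O(1+|z|)\right).\]
The maximum principle gives $k(\eps-\beta)\leq n$. For the second claim, \eqref{comm} shows that the translations by a basis of $\Gamma'$ have commutator $e^{\pm2\pi i[\Gamma:\Gamma']\beta}$, and a commutator has determinant $1$.
\end{proof}

\subsection{Chudnovsky's theorem}\label{secCurve}
Let $\Omega=\omega\Z[i]$, $\omega>0$, be the lattice whose Weierstrass function satisfies
\[\wp'^2=4\wp^3-\wp,\]
and let $\sigma$ and $\zeta$ be its sigma and zeta functions. Put $X:=\C/\Omega$, $K:=\C(\wp,\wp')$, $c_0:=\pi/\omega^2$, and $\varpi:=1+i$. The \emph{level} of a point $u\in X$ of $2$-power order is the least $j\geq0$ with $\varpi^ju=0$. There is one point $w$ of level $1$, with $\wp(w)=0$, and there are two points $w_\pm$ of level $2$, with $\wp(w_\pm)=\pm\frac12$. We use the same letter for a point of $X$ and a lift of it to $\C$.

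By the symmetry of $\Omega$ and Legendre's relation, the non-holomorphic function
\[Z(u):=\zeta(u)-c_0\overline u\]
is $\Omega$-periodic, and $T_\lambda\sigma=\pm\sigma$ in weight $c_0$ for $\lambda\in\Omega$. Let $\theta$ and $\theta_\pm$ be the multiples of $T_w\sigma$ and $T_{w_\pm}\sigma$ with value $1$ at $0$. These functions are even, and they satisfy the classical identities
\begin{gather}\label{thetas}
\begin{gathered}
\theta^2=\sigma^2\wp,\qquad\theta_\pm^2=\sigma^2\left(\wp\mp\tfrac12\right),\qquad\sigma(\varpi z)=\varpi\sigma(z)\theta(z),\\
\Delta:=\theta_+\theta_-=\sigma'\theta-\sigma\theta'.
\end{gathered}
\end{gather}
Moreover, $R\sigma=i\sigma$, $R\theta=\theta$, and $R\Delta=\Delta$.

The function $\Phi_u:=T_u\sigma/\sigma$ transforms under $\Omega$ by the character $\lambda\mapsto e^{2ic_0\Im(\overline\lambda u)}$. Every unitary character of $\Omega$ arises in this way from a unique $u\in X$. The logarithmic derivative $\varphi_u:=\Phi_u'/\Phi_u$ lies in $K$. We have $\varphi_0=0$ and
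\begin{gather}\label{phi}
\varphi_u(z)=Z(u)+\frac12\cdot\frac{\wp'(z)-\wp'(u)}{\wp(z)-\wp(u)}\qquad(u\neq0).
\end{gather}

We require the following result (see \cite{Ch}, Chapter 7, and \cite{Wal}, Section 5).

\begin{theorem}[Chudnovsky]\label{theoCh}
Consider a lattice with algebraic invariants $g_2,g_3$. Let $\omega\neq0$ be a period with quasi-period $\eta$, and let $u\notin\Q\omega$ be a point outside the lattice at which $\wp$ is algebraic. Then $\zeta(u)-\frac\eta\omega u$ and $\frac\eta\omega$ are algebraically independent.
\end{theorem}

The consequence that we need is closely related to results of Bost and K\"unnemann \cite{BK} on unitary connections.

\begin{lemma}\label{torsion}
A point $0\neq u\in X$ is a torsion point if and only if $\wp(u)$ and $Z(u)$ are both algebraic.
\end{lemma}
\begin{proof}
Set $Z(0):=0$. By the addition formulas, $Z$ induces a homomorphism $X(\Qbar)\to\C/\Qbar$. Its target is torsion-free, so its kernel contains all torsion points. Since $\eta/\omega=c_0$, Theorem \ref{theoCh} shows that an element of the kernel with a real lift is torsion. The kernel is stable under $u\mapsto\overline u$ and $u\mapsto iu$. Hence, for $u$ in the kernel, both $u+\overline u$ and $i(u-\overline u)$ are torsion, and so is $u$.
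\end{proof}

\subsection{A $2$-adic disc}
Fix a field isomorphism $\C\cong\C_2$, and write $|\cdot|_2$ for the resulting absolute value, with $|2|_2=\frac12$. For the facts on formal groups used here, see Chapters IV and VII of \cite{Sil}. The curve $X$ has good supersingular reduction over $\C_2$. Its discriminant is $1$, so it has a smooth Weierstrass model with invariant differential $dz$ whose first coordinate $\wp_0$ differs from $\wp$ by a constant. The usual parameter $t$ identifies the kernel of reduction with the disc $|t|_2<1$, and
\[\wp_0=t^{-2}(1+\cdots),\qquad\partial=(1+\cdots)\frac d{dt},\]
where both power series have integral coefficients. Multiplication by $\varpi$ is an integral series $\varpi t+\cdots$ of Weierstrass degree $2$. Newton polygons then show that a point of level $j\geq1$ has $|t|_2=2^{-2^{-j}}$. We put
\[\rho:=2^{\frac14},\qquad B:=\left\{u\in X\: :\: u\text{ reduces to }0\text{ and }|t(u)|_2<\rho^{-1}\right\}.\]
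Then $B$ is a subgroup of $X$, and its only torsion points are $0$ and $w$.

Let $\|\cdot\|$ be the Gauss norm of radius $\rho^{-1}$. It is given by $\|\sum a_jt^j\|=\max|a_j|_2\rho^{-j}$ and extends multiplicatively to $K$. Both $B$ and $\|\cdot\|$ are invariant under $z\mapsto iz$. The operators $\frac d{dt}$ and $\frac12\frac{d^2}{dt^2}$ have norms at most $\rho$ and $\rho^2$, so
\begin{gather}\label{deriv}
\|v'\|\leq\rho\|v\|\quad\text{and}\quad\|v''\|\leq\rho\|v\|\qquad(v\in K).
\end{gather}
For any ultrametric norm, we write $v_1\sim v_2$ if $\|v_1-v_2\|<\|v_2\|$. If a meromorphic function $F$ has an $\Omega$-periodic divisor, we let $\deg_BF$ be the sum of its orders at the points of $B$. By the Weierstrass preparation theorem,
\begin{gather}\label{Rouche}
v\in K,\quad v\sim\gamma\in\C^\times\quad\Longrightarrow\quad\deg_Bv=0.
\end{gather}

The $p$-adic behavior of $Z$ at torsion points was studied by Katz \cite{Katz}. We only need the following explicit estimates.

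\begin{lemma}\label{sizes}
We have $\|\varphi_w\|=1$, and the logarithmic derivative $g$ of $\Delta/\sigma^2$ satisfies $\|g\|=1$. If $u$ has level $j\geq2$, then $\varphi_u\sim\xi_u$ for a constant $\xi_u$ with $|\xi_u|_2=2^{\frac{j-1}2}$.
\end{lemma}
\begin{proof}
If $u$ has level $j\geq2$, then $|\wp_0(u)|_2\leq\rho^2$, with equality exactly when $j=2$. The expansion of $\wp_0$ gives $\|\wp-\wp(u)\|=\rho^2$. In particular $\|\wp\mp\frac12\|=\rho^2$, so that $\wp\sim\frac12$ and $\|\wp'\|=1$. The claims on $\varphi_w$, $g$, and level $2$ now follow from
\[\varphi_w=\frac{\wp'}{2\wp},\qquad g=\frac{\wp\wp'}{\wp^2-\frac14},\qquad\varphi_{w_\pm}^2=\wp\cdot\frac{\wp\pm\frac12}{\wp\mp\frac12}\sim\frac12.\]
For $j\geq3$ we have $|\wp(u)\mp\frac12|_2=\rho^2$, whence $|\wp(u)|_2=2$ and $|\wp'(u)|_2=1$. Thus \eqref{phi} gives $\|\varphi_u-Z(u)\|\leq2^{\frac12}$. Logarithmic differentiation of the formula for $\sigma(\varpi z)$ yields
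\[2Z(u)=\varpi Z(\varpi u)-\frac{\wp'(u)}{2\wp(u)},\]
and the last term is a $2$-adic unit. Since $Z$ is odd, $Z(w_\pm)=0$. By induction on $j$ we obtain $|Z(u)|_2=2^{\frac{j-1}2}\geq2$, so we may take $\xi_u=Z(u)$.
\end{proof}

\section{The frame property of $\calG(h_n,\Lambda)$}\label{Proofs}
Suppose that $\Lambda$ is as in Theorem \ref{dense} and that $\calG(h_n,\Lambda)$ is not a frame. By Lemmas \ref{criterion} and \ref{finite}, $\vol(\Lambda)$ is a reduced fraction $\frac pq$, and we put $d:=q-p$. We choose
\[(\eps,b):=\begin{cases}(+1,q)&\text{if $p$ is odd},\\(-1,p)&\text{if $p$ is even},\end{cases}\]
and write $\calU:=\calU^\eps$ and $\calW:=\calW^\eps\neq0$. With this choice, $\beta$ has odd numerator and denominator $b$, and $\eps-\beta=\frac db$.

Write $b=2^\kappa b_0$ with $b_0$ odd, and let $\Gamma_0\subset\Gamma$ be a square sublattice of odd index. We rescale $z$ so that $b_0\varpi^\kappa\Gamma_0=\Omega$. Then
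\[\Gamma/\Omega=X[\varpi^\kappa]\oplus\Pi,\]
where $\Pi$ has odd order. The weight is now $\alpha c_0$, where
\begin{gather}\label{alpha}
\alpha:=2^\kappa|\Pi|\beta
\end{gather}
is an odd integer. Let $\Sigma:=B\cap(\Gamma/\Omega)$ and $s:=|\Sigma|$. Thus $\Sigma=\{0\}$ if $\kappa=0$, and $\Sigma=\{0,w\}$ otherwise. For $u\in X$ we define the space of functions of \emph{characteristic} $u$ by
\[\calL_u:=K\sigma^\alpha\Phi_u.\]
By \eqref{comm}, $T_\lambda\calL_u=\calL_{u+\alpha\lambda}$ and $R\calL_u=\calL_{-iu}$. We begin by restricting the characteristics which can occur.

\begin{lemma}\label{Galois}
The space $\calW$ is the direct sum of the spaces $\calW\cap\calL_u$, where $u$ runs through the torsion points of $X$.
\end{lemma}
\begin{proof}
The operators $T_\lambda$ with $\lambda\in\Omega$ commute, and they preserve a weighted supremum norm on the finite-dimensional space $\calW$. They are therefore simultaneously diagonalizable with eigenvalues of modulus $1$, which means that $\calW=\bigoplus_{u\in X}\calW\cap\calL_u$. Suppose that $0\neq F=v\sigma^\alpha\Phi_u\in\calW$ with $v\in K$ and $u\neq0$, and put $f:=\varphi_u+v'/v$.

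Let $\psi\in\Aut(\C/\Qbar)$ act on $X$ through the coordinates, and on $K$ by fixing $\wp$ and $\wp'$. It then acts coefficientwise on Laurent expansions at torsion points. Set
\[a_\psi:=\psi(Z(u))-Z(\psi u),\qquad F_\psi:=e^{a_\psi z}\psi(v)\sigma^\alpha\Phi_{\psi u}.\]
The divisor of $F_\psi$ on $X$ is conjugate to that of $F$, so $F_\psi$ is holomorphic outside $\Gamma$. For $\lambda\in\Gamma$, the logarithmic derivative of $T_\lambda F$ is
\[f(z+\lambda)+\alpha\left(\zeta(z+\lambda)-c_0\overline\lambda\right).\]
By \eqref{phi}, that of $T_\lambda F_\psi$ is obtained on replacing $f$ by $\psi(f)$. The second summand has algebraic Laurent coefficients by Lemma \ref{torsion}. Hence the Laurent series of $T_\lambda F_\psi$ is proportional to the conjugate of that of $T_\lambda F$, and so it lies in $\calS_n^\eps$. This shows that $F_\psi\in\calU$.

Different pairs $(a_\psi,\psi u)$ give different multipliers under $\Omega$, and therefore linearly independent functions. As $\calU$ is finite-dimensional, $\wp(u)$ and $Z(u)$ have only finitely many conjugates. They are thus algebraic, and $u$ is torsion by Lemma \ref{torsion}.
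\end{proof}

Let $x\in X$ be a point of $2$-power order. We say that a torsion point $u$ \emph{belongs to} $x$ if its $2$-primary component is $x$ or $x+w$. Let $W_x$ be the sum of the spaces $\calW\cap\calL_u$ over these $u$. If $\lambda\in\Gamma/\Omega$ has $2$-primary component $\lambda_{(2)}$, then
\begin{gather}\label{permute}
T_\lambda W_x=W_{x+\alpha\lambda_{(2)}}.
\end{gather}
In particular, $W_x$ is stable under the preimage of $\Sigma\oplus\Pi$ in $\Gamma$, which has index $2^\kappa/s$. By Lemma \ref{finite},
\begin{gather}\label{divides}
sb_0\mid\dim W_x.
\end{gather}
We attach two numbers to $x$ by
\[(\delta(x),\tau):=\begin{cases}(r,\rho)&\text{if $x$ has level at most $1$},\\(\nu,|\xi_x|_2)&\text{if $x$ has level $2$},\\(0,|\xi_x|_2)&\text{if $x$ has level at least $3$}.\end{cases}\]
Note that $\delta(x+w)=\delta(x)$, and that $\tau>\rho$ in the last two cases.

Suppose that $u$ belongs to $x$ and $0\neq F\in\calL_u$, and let $f$ be the logarithmic derivative of $F/\sigma^\alpha$. Then $f=\varphi_x+e\varphi_w+\frac{v'}{Mv}$ with $e\in\{0,1\}$, $v\in K^\times$, and $M$ odd. From \eqref{deriv} and Lemma \ref{sizes} we obtain
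\begin{gather}\label{logder}
\begin{cases}\|f\|\leq\rho\ \text{ and }\ \|f'+f^2\|\leq\rho&\text{if $x$ has level at most $1$},\\ f\sim\xi_x&\text{otherwise.}\end{cases}
\end{gather}
In the first case we used that $\|f-v'/v\|\leq1$ and $(v'/v)'+(v'/v)^2=v''/v$.

As is usual for $p$-adic differential equations (see \cite{Ked}), we give $K[\partial]$ the norm $\|\sum v_j\partial^j\|:=\max\|v_j\|\tau^j$. It is submultiplicative because $\tau\geq\rho$. For a differential operator $Q$ we write $\widehat Q:=\sigma^{-\alpha}\circ Q\circ\sigma^\alpha$. If $\widehat Q\in K[\partial]$, then $Q$ preserves every $\calL_u$. The next lemma provides an operator which exchanges the local conditions of order $n$ for conditions of order $\delta(x)$.

\begin{lemma}\label{operator}
Let $\delta:=\delta(x)$. There is a differential operator $Q$ with $\widehat Q\in K[\partial]$, whose coefficients are holomorphic over $B$, with the following properties.
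\begin{enumerate}
\item Let $\lambda\in\Sigma$. If $\eps=+1$, then $T_\lambda QT_\lambda^{-1}$ maps $\calS_n^+$ into $\calS_\delta^+$. If $\eps=-1$, then it maps $z^{-\delta-1}$ into $\C^\times z^{-n-1}+\calO$.
\item If $x$ has level at most $1$, then $\widehat Q\sim(\partial^4+\frac12)^m$ and $Q$ commutes with $R$. Otherwise $\widehat Q\sim\partial^{n-\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=H_\alpha=\partial^2+A_1\partial+A_0$ be the operator which annihilates $\Delta^{\frac{\alpha-1}2}\sigma$ and $\Delta^{\frac{\alpha-1}2}\theta$. These functions have Wronskian $-\Delta^\alpha$, so $A_0$ and $A_1$ are holomorphic away from $w_\pm$, and in particular over $B$. Up to constants, $T_w$ interchanges the two functions and $R$ fixes them. Hence
\[T_wH=HT_w,\qquad RH=-HR.\]
Furthermore, by Lemma \ref{sizes},
\begin{gather}\label{Hhat}
\widehat H=\left(\partial-\tfrac{\alpha+1}2g\right)\left(\partial-\tfrac{\alpha-1}2g\right)\sim\partial^2.
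\end{gather}

We first estimate the Taylor coefficients of $A_0$ and $A_1$. Let $\calH$ be the ring of power series whose derivatives at $0$ are all integers. Recall that if $h\in\calH$ and $h(0)=0$, then $h^j/j!\in\calH$ for all $j$, and $1+h\in\calH^\times$. The function $S:=\sigma/\theta=z+\cdots$ satisfies $S''=-\frac12S^3$, so $S\in\calH$ by induction. Put $L:=\theta'/\theta$ and $E:=\Delta'/\Delta$, both of which are $O(z^3)$. Since
\[L'=-\wp(z+w)=\tfrac14S^2,\qquad E=2L+S''/S',\]
the series $2L$, $2L^2$, and $E$ lie in $\calH$. We have $A_1=-\alpha E$, and the equation $H(\Delta^{\frac{\alpha-1}2}\theta)=0$ gives $A_0\equiv-L'-L^2+EL$ modulo $\calH$. Therefore
\begin{gather}\label{Hurwitz}
A_1\in\calH,\qquad2A_0\in\calH,\qquad A_0''(0)\in\tfrac12+\Z.
\end{gather}

Since $RH=-HR$, the exponents occurring in $A_1$ and $A_0$ are congruent to $3$ and $2$ modulo $4$, respectively. For $F\in\calO$ it follows that
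\[(HF)^{(j)}(0)=F^{(j+2)}(0)+\sum_{1\leq l\leq\frac{j+2}4}\gamma_{j,l}F^{(j+2-4l)}(0),\]
where
\[\gamma_{j,l}:=\binom j{4l-1}A_1^{(4l-1)}(0)+\binom j{4l-2}A_0^{(4l-2)}(0).\]
Define polynomials by $P_0=P_1=1$ and
\[P_{j+2}(Y):=YP_j(Y)-\sum_l\gamma_{j,l}P_{j+2-4l}(Y).\]
Then $P_j$ is monic of degree $\lfloor j/2\rfloor$ and is even or odd according to its degree. By induction,
\begin{gather}\label{Pplus}
F^{(j)}(0)=(P_j(H)F)^{(\nu)}(0)\qquad(j\equiv\nu\smod2).
\end{gather}
By \eqref{Hurwitz}, we have $|\gamma_{j,l}|_2\leq2$ for all $j$ and $l$, and $|\gamma_{j,1}|_2=2$ exactly when $\binom j2$ is odd. In the Gauss norm with $\|Y\|=\rho^2$, induction now gives $P_{j+2}\sim YP_j$ for $j\equiv0,1\smod4$, and $P_{j+2}\sim YP_j+\frac12P_{j-2}$ for $j\equiv2,3\smod4$. Since $P_r=Y^{\lfloor r/2\rfloor}$, we conclude that
\begin{gather}\label{Pn}
P_n=P_rP,\qquad\text{where $P$ is even and }P\sim\left(Y^2+\tfrac12\right)^m.
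\end{gather}

When $\eps=-1$, we use instead the polynomials $P_j$ attached to $-\alpha$, which also satisfy \eqref{Pn}. The formal adjoint of $H_\alpha$ is $H_{-\alpha}$, because its solutions are those of $H_\alpha$ divided by their Wronskian. Pairing with $\calO$ by residues, we therefore obtain from \eqref{Pplus} for $H_{-\alpha}$ that
\begin{gather}\label{Pminus}
P_j(H)z^{-\nu-1}\in j!\,z^{-j-1}+\calO\qquad(j\equiv\nu\smod2).
\end{gather}

We can now define $Q$. If $x$ has level at most $1$, take $Q:=P(H)$. Property (1) follows from \eqref{Pplus} or \eqref{Pminus} for $j=r$ and $j=n$, since $Q$ commutes with $T_w$. If $x$ has level at least $2$ and $\delta=\nu$, then $Q:=P_n(H)$ has property (1) for the same reason. In both cases (2) follows from \eqref{Hhat} and \eqref{Pn}.

In the remaining case, $x$ has level at least $3$ and $n$ is odd. Let $D:=\partial-\alpha\theta_+'/\theta_+$, which is holomorphic over $B$. Take $Q:=DP_n(H)$ if $\eps=+1$ and $Q:=P_n(H)D$ if $\eps=-1$. Both $D$ and $T_wDT_w^{-1}=\partial-\alpha\theta_-'/\theta_-$ have the form $\partial+O(z)$, which gives (1). Finally, $\widehat D=\partial-\alpha\varphi_{w_+}\sim\partial$ because $\tau\geq2$, which gives (2).
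\end{proof}

We next show that $Q$ does not change the number of zeros of a Wronskian in $B$.

\begin{lemma}\label{resultant}
Let $F_1,\dots,F_k$ be linearly independent functions whose characteristics belong to $x$. Then $QF_1,\dots,QF_k$ are linearly independent, and
\[\deg_B\Wr(QF_1,\dots,QF_k)=\deg_B\Wr(F_1,\dots,F_k).\]
\end{lemma}
\begin{proof}
Put $y_j:=F_j/\sigma^\alpha$. The monic operator of order $k$ which annihilates the $y_j$ factors as
\[\calN=(\partial-f_k)\cdots(\partial-f_1),\]
where $f_j$ is the logarithmic derivative of $\Wr(y_1,\dots,y_j)/\Wr(y_1,\dots,y_{j-1})$. This quotient lies in $K^\times y_j$, so $f_j\in K$ satisfies \eqref{logder}. For $0\leq j<k$, write
\[\partial^j\widehat Q\equiv\sum_{l=0}^{k-1}v_{j,l}\partial^l\pmod{K[\partial]\calN}.\]
The quotient of the two Wronskians in the lemma is $\det(v_{j,l})$. Let $\gamma:=2^{-m}$ if $x$ has level at most $1$, and $\gamma:=\xi_x^{n-\delta(x)}$ otherwise. By \eqref{Rouche}, it suffices to prove that $\det(v_{j,l})\sim\gamma^k$.

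Choose a constant $a$ with $|a|_2=\tau$, taking $a=\xi_x$ if $x$ has level at least $2$. The operators of norm at most $1$, modulo those of norm less than $1$, form a ring of differential operators $\mathbb{K}[\mathsf d]$. Here $\mathbb K$ is the residue field of $K$, which has characteristic $2$, and $\mathsf d$ is the class of $\partial/a$. The operator $a^{-k}\calN$ has norm $1$ and is monic in $\partial/a$, so division by it commutes with reduction. Its reduction defines a cyclic $\mathbb K[\mathsf d]$-module $\mathsf M$ with basis $1,\mathsf d,\dots,\mathsf d^{k-1}$. The factorization of $\calN$ filters $\mathsf M$ with one-dimensional quotients, on whose generators $\mathsf d$ acts by the classes of $f_j/a$.

Suppose that $x$ has level at most $1$. By \eqref{deriv}, $\mathsf d^2$ is central. It acts on the above quotients by the classes of $(f_j'+f_j^2)/a^2$, which vanish by \eqref{logder}. Thus $\mathsf d^2$ is nilpotent on $\mathsf M$. If instead $x$ has level at least $2$, then $\tau>\rho$, so $\mathbb K[\mathsf d]$ is commutative, and $\mathsf d$ is unipotent on $\mathsf M$ by \eqref{logder}.

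In both cases, Lemma \ref{operator} (2) shows that the reduction of $\gamma^{-1}\widehat Q$ is central and acts unipotently on $\mathsf M$. By centrality, its matrix is the reduction of $(\gamma^{-1}a^{l-j}v_{j,l})$. Hence $\gamma^{-k}\det(v_{j,l})$ reduces to $1$.
\end{proof}

These two lemmas improve \eqref{local} once all zeros in $B$ are taken into account.

\begin{proposition}\label{propLocal}
Let $k:=\dim W_x>0$. There is a $k$-dimensional space $V$, spanned by functions whose characteristics belong to $x$ and which are holomorphic over $B\setminus\Sigma$, such that $T_\lambda V\subset\calS_{\delta(x)}^\eps$ for $\lambda\in\Sigma$ and $\deg_B\Wr V=\deg_B\Wr W_x$. In particular,
\begin{gather}\label{gain}
\deg_B\Wr W_x\geq s\big(\eps k-\delta(x)\big).
\end{gather}
If $\Lambda$ is square and $x$ has level at most $1$, then $V$ can be chosen stable under $R$ and isomorphic to $W_x$ as a representation of $\langle R\rangle$.
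\end{proposition}
\begin{proof}
The inequality follows from the first assertion and \eqref{local}. For $\eps=+1$, the space $V:=QW_x$ has all the required properties by Lemmas \ref{operator} and \ref{resultant}.

For $\eps=-1$, we invert $Q$ approximately. Let $u$ belong to $x$, and give $\calL_u$ the norm $\|v\sigma^\alpha\Phi_u\|:=\|v\|$. In the coordinate $v$, the action of $Q$ is obtained from $\widehat Q$ by replacing $\partial$ with $\partial+\varphi_u$. By \eqref{deriv} and \eqref{logder}, the latter operator has norm at most $\tau$ on $K$. If $x$ has level at most $1$, its square
\[v\mapsto v''+2\varphi_uv'+(\varphi_u'+\varphi_u^2)v\]
has norm at most $\rho$. Otherwise it differs from $\xi_x$ by an operator of norm less than $\tau$. In either case, Lemma \ref{operator} (2) gives $Q=\gamma(1-\calE)$ on $\calL_u$, where $\gamma$ is the constant from the previous proof and $\calE$ has operator norm less than $1$.

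Let $F\in\calW\cap\calL_u$. By Lemma \ref{operator} (1) and the Riemann--Roch theorem, with a pole allowed at $w_+\notin B$, there is a function $G\in\calL_u$ such that $G$ is holomorphic over $B\setminus\Sigma$, $T_\lambda G\in\calS_{\delta(x)}^-$ for $\lambda\in\Sigma$, and $F-QG$ is holomorphic over $B$. Since $\calE$ preserves holomorphy over $B$, the functions
\[G_l:=G+\gamma^{-1}\sum_{j=0}^{l-1}\calE^j(F-QG)\]
satisfy the same local conditions as $G$. Moreover, $QG_l=F-\calE^l(F-QG)$ tends to $F$.

Applying this to a basis of $W_x$, we obtain linear maps $J_l$ on $W_x$ which preserve characteristics and satisfy $QJ_l\to\operatorname{id}$. By continuity, for large $l$ the Wronskian of the image of the basis under $QJ_l$, divided by the Wronskian of the basis, is $\sim1$. Then $V:=J_lW_x$ has dimension $k$, and $\deg_B\Wr V=\deg_B\Wr W_x$ by \eqref{Rouche} and Lemma \ref{resultant}.

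Under the hypotheses of the last assertion, $R$ preserves $W_x$ and commutes with $Q$. It also permutes the spaces $\calL_u$ continuously and respects the local conditions. We may therefore replace $J_l$ by $\frac14\sum_{j=0}^3R^jJ_lR^{-j}$ before choosing $l$.
\end{proof}

It remains to count zeros.

\begin{proof}[Proof of Theorem \ref{dense}]
By Lemma \ref{Galois}, some $W_x$ is non-zero. By \eqref{divides}, its dimension is $k=\mu sb_0$ for an integer $\mu\geq1$. The divisor of $\Wr W_x$ on $X$ has degree $k\alpha$, and its poles lie in $\Gamma/\Omega$. The discs $\lambda+B$ are disjoint as $\lambda$ runs through $(\Gamma/\Omega)/\Sigma$. Applying \eqref{permute} and \eqref{gain} to each of them gives
\[k\alpha\geq\sum_{\lambda\in\Gamma/\Omega}\left(\eps k-\delta(x+\alpha\lambda_{(2)})\right).\]
We divide by $|\Pi|$ and use \eqref{alpha}. Since $\alpha$ is odd and $\eps-\beta=\frac db$, this becomes
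\[\mu sd\leq\sum_{\lambda\in X[\varpi^\kappa]}\delta(x+\lambda).\]
If $\kappa\leq1$, then the sum equals $s\delta(x)$, so
\begin{gather}\label{small}
\mu d\leq\delta(x)\leq r.
\end{gather}
If $\kappa\geq2$, then $s=2$. There are only two points of level at most $1$ and two of level $2$, so $d\leq r+\nu$. In this case $d$ is odd and $r+\nu$ is even, and again we obtain $d\leq r$.
\end{proof}

For square lattices, the rotation $R$ decides the cases which are left.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $a<1$. Suppose first that the system is not a frame. By Theorem \ref{dense}, we have $a^2=\frac p{p+d}$ with $d\leq r$. To arrive at (1), (2), or (3), we have to exclude the following two cases.
\begin{enumerate}
\item[(i)] $d=2$ and $p\equiv3\smod4$. Here $\eps=+1$ and $5\leq b\equiv1\smod4$.
\item[(ii)] $d=r=3$ and $p\equiv2,3\smod4$. Here $b\equiv2\smod4$.
\end{enumerate}
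In both cases $\kappa\leq1$ and $s=2^\kappa$. By \eqref{small}, $x$ has level at most $1$ and $\mu=1$. Thus $W:=W_x$ has dimension $k=b$, and it is stable under $R$ and under all translations by $\Gamma$.

The $b^2$ operators $T_\lambda$ with $\lambda\in\Gamma/b\Gamma$ transform by distinct characters under conjugation by translations. They therefore form a basis of $\End W$, and $b\Gamma$ acts by scalars of modulus $1$. Conjugation by $R^j$ has trace $|\tr(R^j|W)|^2$, and it permutes this basis up to factors of modulus $1$. Counting the fixed classes in $\Gamma/b\Gamma$, we find that
\begin{gather}\label{traces}
|\tr(R|W)|^2\leq\gcd(2,b),\qquad|\tr(R^2|W)|\leq\gcd(2,b).
\end{gather}

We now compute these traces on the equivariant space $V$ from Proposition \ref{propLocal}. They equal $\sum i^j$ and $\sum(-1)^j$, where $j$ runs through the orders of $V$ at $0$. The $|\Pi|$ discs $\lambda+B$ contribute equally to the degree of $\Wr W$, so
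\[\deg_B\Wr V\leq\frac{k\alpha}{|\Pi|}=s(\eps k-d).\]

In case (i), this gives $\ord_0\Wr V\leq k-2$, and the order $r\in\{2,3\}$ does not occur in $V$. By \eqref{orders}, the set of orders is $\{0,\dots,k\}\setminus\{r\}$, or else $r=3$ and it is $\{0,\dots,k+1\}\setminus\{3,k\}$. For the first set, $\tr R=1+i-i^r$ has modulus $\sqrt5$. For the second, $\tr R^2=3$. Both contradict \eqref{traces}.

In case (ii), we apply \eqref{local} at $0$ and $w$ to see that $\ord_0\Wr V=\eps k-3$. The set of orders is then $\{0,\dots,k\}\setminus\{3\}$ if $\eps=+1$, and $\{-4,0,1,\dots,k-2\}$ if $\eps=-1$. Thus $\tr R$ is $2i$ or $2$, which again contradicts \eqref{traces}.

Conversely, we show that each of (1), (2), and (3) prevents the frame property. For this part we take $\eps=+1$ for every $p$, and we rescale so that $\Omega=q\Gamma$. The weight is then $\alpha c_0$ with $\alpha=pq$, and we define $\calL_u$ as before. Let $\Theta_0$ and $\Theta_1$ be the spaces of entire functions in $\calL_0$ and $\calL_w$. Both are stable under $R$. By the Riemann--Roch theorem, they have dimension $\alpha$, and their orders at $0$ are
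\begin{gather}\label{thetaorders}
\{0,\dots,\alpha-2,\alpha\}\quad\text{and}\quad\{0,\dots,\alpha-1\},
\end{gather}
respectively.

Let $\Theta$ be either space. As above, the translations by $\alpha^{-1}\Omega/\Omega$ give a basis of $\End\Theta$. Those by $p^{-1}\Omega$ and those by $q^{-1}\Omega=\Gamma$ span two commuting matrix algebras. Hence $\Theta=\Theta'\otimes\Theta''$, where the factors have dimensions $p$ and $q$, and $\Gamma$ acts on the second factor. Since $R$ normalizes both algebras, we can write $R=R'\otimes R''$ with $R'^4=1$ and $R''^4=1$. For $j\in\Z/4\Z$, let $a_j$ and $b_j$ be the multiplicities of the eigenvalue $i^j$ in $R'$ and $R''$.

The bilinear form $(v',v'')\mapsto(v'\otimes v'')^{(n)}(0)$ pairs the eigenvalue $i^j$ only with $i^{n-j}$. Consider the condition
\begin{gather}\label{mult}
a_j\leq b_{r-j}\quad\text{for all }j.
\end{gather}
If it fails, then some $v'\neq0$ pairs trivially with $\Theta''$, and $v'\otimes\Theta''$ is a $q$-dimensional subspace of $\calW^+$. This happens for every $n\equiv r\smod4$, and by Lemma \ref{criterion} none of these $n$ gives a frame. Taking $n=r$ in Lemma \ref{finite} also shows that failure on one of the two spaces implies $r\geq d$, and failure on both implies $r\geq2d$.

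Let $d=2$ and $p=4l+1$. On each space we have $\max a_j\geq l+1$ and $\min b_j\leq l$, so \eqref{mult} fails for some residue. By the last observation, the residues obtained from $\Theta_0$ and $\Theta_1$ are distinct and at least $2$. They are therefore $2$ and $3$, which proves (2).

Let $d=3$ and $p\in\{4l,4l+1\}$. Then $4\mid\alpha$, so $\tr(R|\Theta_0)=1+i$ by \eqref{thetaorders}. As this is non-zero, neither $(a_j)$ nor $(b_j)$ is constant. Again $\max a_j\geq l+1$ and $\min b_j\leq l$, so \eqref{mult} fails for some residue. This residue must be $3$, which proves (3).

Finally, let $d=1$, and suppose that \eqref{mult} holds on both spaces for some $r\neq0$. It also holds for the residue $0$. Since $q=p+1$, each of the sequences $b_{-j}-a_j$ and $b_{r-j}-a_j$ has one entry $1$ and three entries $0$. Choose $e\in\{1,2\}$ with $i^{er}=-1$, and put
\[t':=\tr R'^e=\sum_ja_ji^{ej},\qquad t'':=\overline{\tr R''^e}=\sum_jb_{-j}i^{ej}.\]
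Then $t''-t'$ and $-t''-t'$ are roots of unity, so $|t'|\leq1$ and $|t''|\leq1$. Modulo $1+i$ we have $t'\equiv p$ and $t''\equiv q$, and one of $p$ and $q$ is even. Hence $t't''=0$, and $R^e$ has trace zero on both $\Theta_0$ and $\Theta_1$. By \eqref{thetaorders}, however, these traces differ by $i^{e\alpha}-i^{e(\alpha-1)}\neq0$. This contradiction proves (1).
\end{proof}

\end{document}
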